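\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\refname}{Bibliography}

\title{Principal eigenvalues of nonlocal operators with drift:\\
a short proof of the small-range phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.-H.~Vo's phase diagram for the principal eigenvalue of
$\sigma^{-m}(J_\sigma*u-u)+q(x)u'+a(x)u$ as the dispersal range $\sigma$ tends to zero.
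The proof covers every $m\ge0$, on bounded intervals and on the line. It rests on one
inequality, obtained by touching a positive supersolution from below with
$e^{-sx/\sigma}(\frac12+\cos k(x-x_0))$. For $m<2$ this inequality settles the three
transport-dominated regimes at once, without eigenfunctions or compactness. For $m\ge2$ it
bounds the rescaled eigenvalue, and the limit is found by applying the Arzel\`a--Ascoli
theorem to the convolution term of the equation. No boundary layer has to be analysed.
The coefficients need only be $C^1$, and for $m\ge2$ the eigenfunctions on a bounded
interval converge uniformly, which improves the known $L^2$ convergence.
\end{abstract}

\tableofcontents

\section{Definitions and main results}

This paper is about the principal eigenvalue of a one-dimensional nonlocal dispersal
operator with positive drift, in the limit of short dispersal range. Its purpose is to
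prove the five scaling limits found by Vo \cite{Vo} by a much shorter argument.

Generalized principal eigenvalues of elliptic operators are studied in \cite{BNV,BR}.
For nonlocal operators without drift, small-range limits are obtained in \cite{BCV,SX}.
With a drift of one sign, a principal eigenfunction on a bounded interval is constructed
in \cite[Theorem~4.1]{LCW} and \cite[Proposition~1.1 and Theorem~1.2]{CH}. For a fixed
kernel and constant coefficients, Du, Fang and Ni \cite{DFN} compute the limit of the
eigenvalue on expanding intervals, and Tong and Zhou \cite{TZ} extend that formula to
almost periodic coefficients.

The closest work is \cite{Vo}, where the drift is variable and the range tends to zero.
Its phase diagram consists of \cite[Theorem~1.9]{Vo} on bounded intervals, with the
critical case detailed in \cite[Theorem~1.3]{Vo}, and \cite[Theorem~1.11]{Vo} on the line.
We prove these three statements in full. The results of \cite{Vo} on the maximum
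principle, simplicity, parameter dependence and large ranges are separate questions and
are not treated here.

Let $\Omega=(-L,L)$ or $\Omega=\R$. Unless stated otherwise, we assume
\[
\begin{gathered}
J\in C_c^2(\R),\qquad J\ge0,\qquad J\text{ even},\qquad J(0)>0,\qquad \int_\R J=1,\\
q,a\in C_b^1(\overline\Omega),\qquad q_*:=\inf_\Omega q>0,
\end{gathered}
\]
where $C_b^1$ denotes bounded $C^1$ functions with bounded derivative. Fix $m\ge0$.
For $\sigma>0$ put $J_\sigma(z)=\sigma^{-1}J(z/\sigma)$ and
\[
\cA_\sigma u(x)=\frac1{\sigma^m}\left(\int_\Omega J_\sigma(x-y)u(y)\,dy-u(x)\right)
+q(x)u'(x)+a(x)u(x).
\]
Call a pair $(\lambda,\phi)$ \emph{admissible} if $\lambda\in\R$,
$\phi\in C^1(\Omega)\cap C(\overline\Omega)$, and $\phi>0$ and
$\cA_\sigma\phi+\lambda\phi\le0$ in $\Omega$. The generalized principal eigenvalue is
\[
\lambda_\sigma=\lambda_\sigma(\Omega):=
\sup\{\lambda:\ (\lambda,\phi)\text{ is admissible for some }\phi\}.
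\]
The limits involve the quantities
\[
\begin{gathered}
R=\sup\{z:J(z)>0\},\qquad D_2=\int_\R z^2J(z)\,dz,\qquad d_J=\frac{D_2}2,\\
M(s)=\int_\R J(z)e^{sz}\,dz,\qquad \cH(v)=\sup_{s\in\R}\{vs-M(s)+1\}.
\end{gathered}
\]
For a second-order operator $\cL$, we write $\lambda_1(\cL,(-L,L))$ for the principal
Dirichlet eigenvalue of $-\cL$. We write $\lambda_1(\cL,\R)$ for the supremum of those
$\lambda$ for which $\cL\varphi+\lambda\varphi\le0$ has a positive solution on $\R$.

\begin{theorem}\label{thm:phase}
Let $\Omega=(-L,L)$ or $\Omega=\R$. As $\sigma\downarrow0$,
\[
\begin{array}{ll}
m>2:&\displaystyle \sigma^{m-2}\lambda_\sigma\longrightarrow d_J\frac{\pi^2}{4L^2}
\quad(\text{the limit is }0\text{ if }\Omega=\R),\\[3mm]
m=2:&\displaystyle \lambda_\sigma\longrightarrow
\lambda_1(d_J\partial_{xx}+q\partial_x+a,\Omega),\\[2mm]
1<m<2:&\displaystyle \sigma^{2-m}\lambda_\sigma\longrightarrow\frac{q_*^2}{2D_2},\\[3mm]
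m=1:&\displaystyle \sigma\lambda_\sigma\longrightarrow\cH(q_*),\\[2mm]
0\le m<1:&\displaystyle \frac{\sigma}{|\log\sigma|}\lambda_\sigma\longrightarrow
\frac{q_*(1-m)}{R}.
\end{array}
\]
\end{theorem}

In \cite{Vo} the upper bound is proved differently in each regime. For $m\ge2$ it needs a
barrier analysed in boundary collars \cite[Propositions~6.1 and~6.5]{Vo}. For $1<m<2$ it
needs a blow-up and a version of the critical limit with varying coefficients
\cite[Lemma~6.2]{Vo}. For $m=1$ it needs exhaustion and a stability theorem based on a
Harnack inequality \cite[Proposition~2.4]{Vo}. For $m<1$ it needs a monotone auxiliary
eigenfunction and a further barrier \cite[Proposition~7.1]{Vo}. The barriers are applied
through a comparison theorem that uses the adjoint eigenfunction
\cite[Proposition~2.3]{Vo}.

Here the only upper estimate is Proposition~\ref{prop:key}(ii), which follows from
Taylor's formula at one contact point. The test function is an exponential times
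$g=\frac12+\cos k(x-x_0)$. A pure cosine satisfies $g''+k^2g=0$, so it cannot absorb any
error near its zeros. The raised cosine satisfies
\[
g''+k^2g=k^2/2 .
\]
This positive margin absorbs both the Taylor remainder and the oscillation of $q$,
wherever the contact occurs.

The second theorem describes the eigenfunctions. For $m\ge2$ put
\[
\cL=d_J\partial_{xx}+\eps_0(q\partial_x+a),\qquad
\eps_0=\begin{cases}1,&m=2,\\0,&m>2,\end{cases}
\]
and for a function $u$ on $[-L,L]$, extended by zero, put
\[
E_\sigma(u)=\frac1{2\sigma^2}\iint_{\R^2}J_\sigma(x-y)\big(u(x)-u(y)\big)^2\,dx\,dy .
\]

\begin{theorem}\label{thm:functions}
Let $\Omega=(-L,L)$ and $m\ge2$. Let $\phi_\sigma$ be a positive eigenfunction associated
with $\lambda_\sigma$, with $\phi_\sigma(L)=0$, and let $\phi_0$ be the positive Dirichlet
eigenfunction of $\cL$, both of norm one in $L^2(\Omega)$. Then, as $\sigma\downarrow0$,
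\[
\sigma^{m-2}\lambda_\sigma\to\lambda_1(\cL,\Omega),\qquad
\max_{[-L,L]}|\phi_\sigma-\phi_0|\to0,\qquad
E_\sigma(\phi_\sigma)\to d_J\int_{-L}^L|\phi_0'|^2\,dx .
\]
In particular, $\phi_\sigma\to\phi_0$ in $L^2$ and $\phi_\sigma(-L)\to0$.
\end{theorem}

For $m>2$ one has $\phi_0=L^{-1/2}\cos\frac{\pi x}{2L}$, and the limiting eigenvalue and
energy both equal $d_J\pi^2/(4L^2)$. Thus Theorems~\ref{thm:phase}
and~\ref{thm:functions} contain every assertion of
\cite[Theorems~1.3, 1.9 and~1.11]{Vo}. Those results assume $C^2$ coefficients and give
convergence in $L^2$; for $m>2$ they control the inflow value through the weaker
statement $\sigma^{m-2}\phi_\sigma(-L)^2\to0$.

The proof of Theorem~\ref{thm:functions} treats $m=2$ and $m>2$ together. The energy
bounds $J_\sigma*\phi_\sigma$ in $H^1(\R)$, which gives compactness in the uniform norm.
The eigenvalue equation, read as a first-order equation with source
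$J_\sigma*\phi_\sigma$, then passes uniform convergence on to $\phi_\sigma$. This replaces
the Fourier estimates, the Kolmogorov--Riesz theorem and the lower semicontinuity of the
energy used in \cite[Section~6]{Vo}.

The constant-drift formulas in \cite[Corollaries~1.7 and~1.10]{Vo} also follow at once
from Proposition~\ref{prop:key}; for the second formula below, see also \cite{DFN}.

\begin{corollary}\label{cor:constant}
Let $q\equiv c>0$, and let $a$ be merely bounded and continuous. If $0\le m<2$, then
\[
\lambda_\sigma=\sigma^{-m}\cH(c\sigma^{m-1})-\sup_\Omega a+o(1)\qquad(\sigma\downarrow0).
\]
If $\Omega=\R$ and $a\equiv a_0$, then
$\lambda_\sigma=\sigma^{-m}\cH(c\sigma^{m-1})-a_0$ for all $\sigma>0$ and $m\ge0$.
\end{corollary}

No result of \cite{Vo} is assumed, but several of its ideas are kept: the exponential
lower bound, the choice of the exponent that cancels the drift, the energy identity, the
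passage to the limit against test functions, and the use of a local eigenfunction as a
supersolution on the line. Products of exponentials and trigonometric functions are
classical subsolutions in the theory of spreading speeds \cite{Diekmann,Weinberger}, and
one is used for constant drift in \cite[Proposition~4.3]{Vo}. Obtaining compactness from a
nonlocal energy by mollification is an idea of Bourgain, Brezis and Mironescu \cite{BBM}.
What we add is the raised-cosine estimate, its use in all regimes, and the first-order
argument for uniform convergence.

\textbf{Plan of the paper.} Section~2 lists the facts quoted from the literature and
proves the two-sided eigenvalue estimate. Section~3 proves Theorem~\ref{thm:functions},
and hence Theorem~\ref{thm:phase} for $m\ge2$ on bounded intervals. Section~4, which is
independent of Section~3, treats $m<2$ on both kinds of domain. Section~5 treats $m\ge2$
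on the line.

\section{Preliminary estimates for the principal eigenvalue}

We quote three known facts. Each concerns a fixed operator, and none is needed when $m<2$.

\begin{proposition}\label{prop:known}
\textup{(i)} \textup{\cite[Proposition~1.1 and Theorem~1.2]{CH}} If $\Omega=(-L,L)$, there
is $\phi_\sigma\in C^1(\Omega)\cap C(\overline\Omega)$ such that $\phi_\sigma(L)=0$, and
$\phi_\sigma>0$ and $\cA_\sigma\phi_\sigma+\lambda_\sigma\phi_\sigma=0$ in $\Omega$.

\textup{(ii)} \textup{(Sturm--Liouville theory)} Exactly one pair
$(\mu,u)\in\R\times C^2([-L,L])$ satisfies $\cL u+\mu u=0$, $u(\pm L)=0$, $u\ge0$ and
$\|u\|_2=1$, namely $\mu=\lambda_1(\cL,(-L,L))$ and $u=\phi_0$.

\textup{(iii)} \textup{\cite[Theorem~1.4 and Proposition~2.3]{BR}} The number
$\lambda_1(\cL,\R)$ is finite and is the limit of $\lambda_1(\cL,(-L,L))$ as $L\to\infty$.
The equation $\cL\varphi+\lambda_1(\cL,\R)\varphi=0$ has a positive solution
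$\varphi\in C^2(\R)$.
\end{proposition}

Since $q\ge q_*>0$, the equation in (i) shows that $\phi_\sigma\in C^1([-L,L])$. We also
note that, because $J$ is even, Taylor's formula gives for $f\in C^3(\R)$
\begin{equation}\label{eq:taylor}
\left|\sigma^{-2}(J_\sigma*f-f)(x)-d_Jf''(x)\right|
\le \sigma R^3\max_{|y-x|\le\sigma R}|f'''(y)| .
\end{equation}

For $c>0$ define
\begin{equation}\label{eq:Lambda}
\Lambda_\sigma(c):=\sigma^{-m}\cH(c\sigma^{m-1})
=\sup_{s\in\R}\left\{\frac{cs}\sigma-\frac{M(s)-1}{\sigma^m}\right\}.
\end{equation}

\begin{lemma}\label{lem:H}
The function $M'$ is an increasing bijection of $[0,\infty)$, $M''(s)\to\infty$ as
$s\to\infty$, and
\begin{equation}\label{eq:M}
D_2\le M''(s)\le D_2+RM'(s)\qquad(s\ge0).
\end{equation}
The supremum in \eqref{eq:Lambda} is attained at the number $s>0$ for which
$M'(s)=c\sigma^{m-1}$. The function $\Lambda_\sigma$ is positive and increasing. For fixed
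$c>0$, as $\sigma\downarrow0$,
\begin{equation}\label{eq:asym}
\Lambda_\sigma(c)\sim
\begin{cases}
\dfrac{c^2}{2D_2}\,\sigma^{m-2},&m>1,\\[3mm]
\cH(c)\,\sigma^{-1},&m=1,\\[1mm]
\dfrac{c(1-m)}R\,\dfrac{|\log\sigma|}\sigma,&0\le m<1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:H}}]
As $J$ is even,
\[
M'(s)=\int J(z)|z|\sinh(s|z|)\,dz,\qquad M''(s)=\int J(z)z^2\cosh(s|z|)\,dz .
\]
Both tend to infinity with $s$, and $M'(0)=0$. The inequalities
$1\le\cosh t\le1+\sinh t$ for $t\ge0$ give \eqref{eq:M}. Hence $M'$ has an increasing
inverse $S$ on $[0,\infty)$. By concavity, the supremum defining $\cH(v)$ is attained at
$S(v)$ for $v\ge0$. Therefore $\cH(0)=0$ and $\cH'=S>0$ on $(0,\infty)$.

Since $M''(0)=D_2$, we have $S(v)\sim v/D_2$ as $v\downarrow0$. For $0<r<R$,
\[
r\sinh(rs)\int_{|z|>r}J(z)\,dz\le M'(s)\le Re^{Rs},
\]
and the integral is positive. Thus $\log M'(s)\sim Rs$ as $s\to\infty$, that is,
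$S(v)\sim R^{-1}\log v$ as $v\to\infty$. Integrating $\cH'=S$, we get
$\cH(v)\sim v^2/(2D_2)$ as $v\downarrow0$ and $\cH(v)\sim R^{-1}v\log v$ as $v\to\infty$.
Taking $v=c\sigma^{m-1}$ gives \eqref{eq:asym}.
\end{proof}

The next proposition is the main estimate. It holds for all $\sigma>0$ and $m\ge0$, and
$a$ need only be bounded and continuous.

\begin{proposition}\label{prop:key}
\textup{(i)} One has $\lambda_\sigma\ge\Lambda_\sigma(q_*)-\sup_\Omega a$.

\textup{(ii)} Given $x_0\in\Omega$, define $s>0$ and $D>0$ by
\begin{equation}\label{eq:sD}
M'(s)=q(x_0)\sigma^{m-1},\qquad D=\tfrac12\sigma^{2-m}M''(s).
\end{equation}
Suppose that $k>0$ satisfies
\begin{equation}\label{eq:k}
I:=\left[x_0-\frac\pi k,\,x_0+\frac\pi k\right]\subset\Omega,\qquad
k\sigma R\le1,\qquad Dk^2\ge6\pi\|q'\|_\infty .
\end{equation}
Then
\[
\lambda_\sigma\le\max_{x\in I}\big\{\Lambda_\sigma(q(x))-a(x)\big\}+Dk^2 .
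\]
\end{proposition}

In both parts of the proof we use the function
\[
h_s(x):=\frac{q(x)s}\sigma-\frac{M(s)-1}{\sigma^m}-a(x).
\]
By \eqref{eq:Lambda}, $h_s(x)\le\Lambda_\sigma(q(x))-a(x)$ for every $s$.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:key}\textup{(i)}}]
Let $\phi(x)=e^{-sx/\sigma}$. Then
$\int_\Omega J_\sigma(x-y)\phi(y)\,dy\le M(s)\phi(x)$, so
$\cA_\sigma\phi+h_s\phi\le0$. If $s>0$ is the maximizer in \eqref{eq:Lambda} for $c=q_*$,
then $h_s\ge\Lambda_\sigma(q_*)-\sup_\Omega a$ throughout $\Omega$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:key}\textup{(ii)}}]
Set
\[
g(y)=\tfrac12+\cos k(y-x_0),\qquad w(y)=e^{-sy/\sigma}g(y).
\]
Let $(\lambda,\phi)$ be admissible. Since $w(x_0)>0$, we may multiply $\phi$ by a positive
constant so that $\max_Iw/\phi=1$. Let $x\in I$ be a maximum point. Then $g(x)>0$, so
$|x-x_0|<2\pi/(3k)$. As $\sigma R\le1/k<\pi/(3k)$, the interval
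$[x-\sigma R,x+\sigma R]$ lies in $I$. On this interval $w\le\phi$, while $w(x)=\phi(x)$
and $w'(x)=\phi'(x)$. Therefore
\[
\cA_\sigma w(x)+\lambda w(x)\le\cA_\sigma\phi(x)+\lambda\phi(x)\le0 .
\]
After multiplication by $e^{sx/\sigma}$, this reads
\begin{equation}\label{eq:contact}
\frac1{\sigma^m}\int J(z)e^{sz}\big(g(x-\sigma z)-g(x)\big)\,dz
+q(x)g'(x)+\big(\lambda-h_s(x)\big)g(x)\le0 .
\end{equation}
We have $g''=k^2(\frac12-g)$ and $|g'''|\le k^3$. For $|z|\le R$, Taylor's formula and
$k\sigma R\le1$ give
\[
g(x-\sigma z)-g(x)\ge-\sigma zg'(x)
+\frac{\sigma^2z^2k^2}2\left(\frac12-g(x)-\frac13\right).
\]
Insert this in \eqref{eq:contact}. By \eqref{eq:sD}, the result is
\[
\big(q(x)-q(x_0)\big)g'(x)+\frac{Dk^2}6+\big(\lambda-h_s(x)-Dk^2\big)g(x)\le0 .
\]
Since $|x-x_0|\le\pi/k$ and $|g'|\le k$, the first term is at least
$-\pi\|q'\|_\infty$. By \eqref{eq:k}, the first two terms have a nonnegative sum.
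As $g(x)>0$, it follows that
\[
\lambda\le h_s(x)+Dk^2\le\Lambda_\sigma(q(x))-a(x)+Dk^2 .
\]
Bound the right-hand side by its maximum over $I$ and take the supremum over admissible
pairs.
\end{proof}

\section{The critical and supercritical zero-range limits}

In this section $\Omega=(-L,L)$, $m\ge2$ and $\sigma\le1$. Extend $\phi_\sigma$ by zero
outside $[-L,L]$, and put
\[
\eps=\sigma^{m-2},\qquad \mu_\sigma=\eps\lambda_\sigma,\qquad
b_\sigma=\mu_\sigma+\eps a,\qquad v_\sigma=J_\sigma*\phi_\sigma .
\]
Then $0<\eps\le1$, $\eps\to\eps_0$, and the eigenvalue equation becomes
\begin{equation}\label{eq:eigen}
\sigma^{-2}(v_\sigma-\phi_\sigma)+\eps q\phi_\sigma'+b_\sigma\phi_\sigma=0
\qquad\text{on }[-L,L].
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:functions}}]
\emph{Step 1: bounds on the eigenvalue and the energy.}
Take $x_0=0$ in \eqref{eq:sD}. By \eqref{eq:M},
\[
D\ge d_J,\qquad \eps D=\tfrac12M''(s)\le d_J+\tfrac12Rq(0).
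\]
Fix $k>\pi/L$ with $d_Jk^2\ge6\pi\|q'\|_\infty$. Then \eqref{eq:k} holds for small
$\sigma$, and Proposition~\ref{prop:key} gives
\[
-\|a\|_\infty\le\mu_\sigma\le\Lambda_\sigma(\|q\|_\infty)+\|a\|_\infty+\eps Dk^2 .
\]
By \eqref{eq:asym}, $\mu_\sigma$ and $\|b_\sigma\|_\infty$ stay bounded as
$\sigma\downarrow0$.

Expanding the square shows that
$E_\sigma(\phi_\sigma)=\sigma^{-2}\int\phi_\sigma(\phi_\sigma-v_\sigma)$. Multiply
\eqref{eq:eigen} by $\phi_\sigma$ and integrate by parts, using $\phi_\sigma(L)=0$:
\begin{equation}\label{eq:energy}
E_\sigma(\phi_\sigma)+\frac\eps2q(-L)\phi_\sigma(-L)^2
=\int_{-L}^L\left(b_\sigma-\frac\eps2q'\right)\phi_\sigma^2\,dx .
\end{equation}
The boundary term is nonnegative, so $E_\sigma(\phi_\sigma)$ stays bounded too.

\smallskip
\noindent\emph{Step 2: compactness of $v_\sigma$.}
Write $\delta(x,z)=\phi_\sigma(x-\sigma z)-\phi_\sigma(x)$, so that
$\iint J(z)\delta^2\,dz\,dx=2\sigma^2E_\sigma(\phi_\sigma)$. Since $\int J=1$ and
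$\int J'=0$, for all $x\in\R$,
\[
v_\sigma(x)-\phi_\sigma(x)=\int_{-R}^RJ(z)\delta(x,z)\,dz,\qquad
v_\sigma'(x)=\frac1\sigma\int_{-R}^RJ'(z)\delta(x,z)\,dz .
\]
The quadratic $t\mapsto J(z)+J'(z)t+\frac12\|J''\|_\infty t^2$ is at least $J(z+t)\ge0$.
Its discriminant is therefore nonpositive, which is Glaeser's inequality
$(J')^2\le2\|J''\|_\infty J$ \cite{Glaeser}. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:H1}
\|v_\sigma-\phi_\sigma\|_{L^2(\R)}^2\le2\sigma^2E_\sigma(\phi_\sigma),\qquad
\|v_\sigma'\|_{L^2(\R)}^2\le8R\|J''\|_\infty E_\sigma(\phi_\sigma).
\end{equation}
So the functions $v_\sigma$ are uniformly $\frac12$-H\"older continuous on $\R$, and they
vanish for $|x|\ge L+\sigma R$. By the Arzel\`a--Ascoli theorem, every sequence
$\sigma\to0$ has a subsequence along which $\mu_\sigma\to\mu$ and $v_\sigma\to u$
uniformly on $\R$. The limit $u$ is continuous, nonnegative, and zero for $|x|>L$. Hence
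$u(\pm L)=0$. By \eqref{eq:H1}, $\phi_\sigma\to u$ in $L^2$, so $\|u\|_2=1$.

\smallskip
\noindent\emph{Step 3: identification of the limit.}
Test \eqref{eq:eigen} against $\zeta\in C_c^\infty(-L,L)$. Since $J$ is even,
\[
\int_{-L}^L\phi_\sigma\Big(\sigma^{-2}(J_\sigma*\zeta-\zeta)-\eps(q\zeta)'
+b_\sigma\zeta\Big)\,dx=0 .
\]
By \eqref{eq:taylor} we may pass to the limit, which gives
\[
(d_Ju'+\eps_0qu)'=\big(\eps_0(q'-a)-\mu\big)u\qquad\text{in }\mathcal D'(-L,L).
\]
The right-hand side is continuous on $[-L,L]$, so $d_Ju'+\eps_0qu\in C^1([-L,L])$. This
gives first $u\in C^1([-L,L])$, then $u\in C^2([-L,L])$ and $\cL u+\mu u=0$. By
Proposition~\ref{prop:known}(ii), $\mu=\lambda_1(\cL,\Omega)$ and $u=\phi_0$. The limit
does not depend on the subsequence. Hence, as $\sigma\downarrow0$,
$\mu_\sigma\to\lambda_1(\cL,\Omega)$ and $v_\sigma\to\phi_0$ uniformly on $[-L,L]$.

\smallskip
\noindent\emph{Step 4: uniform convergence and the energy limit.}
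By \eqref{eq:eigen}, the difference $f=\phi_\sigma-\phi_0\in C^1([-L,L])$ satisfies
\[
(1-\sigma^2b_\sigma)f-\sigma^mqf'=r_\sigma,\qquad
r_\sigma:=v_\sigma-\phi_0+\sigma^2b_\sigma\phi_0+\sigma^mq\phi_0',
\]
and $r_\sigma\to0$ uniformly on $[-L,L]$. Since $f(L)=0$, the function $f^2$ attains its
maximum at some $x\in[-L,L)$. Its right derivative there is nonpositive, so
$f(x)f'(x)\le0$. Multiplying the equation at $x$ by $f(x)$ and using $q>0$, we obtain
$(1-\sigma^2b_\sigma(x))f(x)^2\le r_\sigma(x)f(x)$. Thus, for small $\sigma$,
\[
\max_{[-L,L]}|\phi_\sigma-\phi_0|\le2\max_{[-L,L]}|r_\sigma|\longrightarrow0 .
\]
In particular $\phi_\sigma(-L)\to0$, and \eqref{eq:energy} gives
\[
E_\sigma(\phi_\sigma)\longrightarrow
\int_{-L}^L\left(\mu+\eps_0a-\frac{\eps_0}2q'\right)\phi_0^2\,dx
=d_J\int_{-L}^L|\phi_0'|^2\,dx .
\]
The last equality comes from testing $\cL\phi_0+\mu\phi_0=0$ against $\phi_0$.
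\end{proof}

\section{Subcritical scaling on intervals and on the line}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:phase} for $0\le m<2$}]
Fix $c>q_*$ and a point $x_0\in\Omega$ with $q(x_0)<c$. Let $s$ and $D$ be given by
\eqref{eq:sD}. By \eqref{eq:M},
\begin{equation}\label{eq:Dsmall}
2D\le D_2\sigma^{2-m}+Rq(x_0)\sigma\longrightarrow0 .
\end{equation}
Moreover, $2D/\sigma^2=\sigma^{-m}M''(s)\to\infty$. For $m>0$ this holds because
$M''\ge D_2$. For $m=0$ it holds because $M'(s)=q(x_0)/\sigma$ forces $s\to\infty$.

Put $K=1+6\pi\|q'\|_\infty$ and $k=\sqrt{K/D}$. The two limits above say that
$k\to\infty$ and $k\sigma\to0$. So for small $\sigma$ the conditions \eqref{eq:k} hold,
and $q\le c$ on $I$. Proposition~\ref{prop:key} gives
\[
\Lambda_\sigma(q_*)-\|a\|_\infty\le\lambda_\sigma\le\Lambda_\sigma(c)+\|a\|_\infty+K .
\]
Multiply by $\sigma^{2-m}$, $\sigma$ or $\sigma/|\log\sigma|$, according as $1<m<2$,
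$m=1$ or $m<1$. In each case the factor tends to zero, so the terms $\|a\|_\infty$ and $K$
disappear in the limit. The limits of the remaining terms are given by \eqref{eq:asym} and
are continuous in $c$. Letting $c\downarrow q_*$ proves the last three rows of the
theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:constant}}]
The lower bounds are Proposition~\ref{prop:key}(i). Since $q'=0$, the last condition in
\eqref{eq:k} is automatic. Let $m<2$ and $\eta>0$, and fix $x_0$ and $k$ such that
$I\subset\Omega$ and $a\ge\sup_\Omega a-\eta$ on $I$. For small $\sigma$,
Proposition~\ref{prop:key}(ii) gives
$\lambda_\sigma\le\Lambda_\sigma(c)-\sup_\Omega a+\eta+Dk^2$, and $D\to0$ by
\eqref{eq:Dsmall}. This proves the first formula. For the second, fix $\sigma$ and let
$k\downarrow0$ in Proposition~\ref{prop:key}(ii).
\end{proof}

\section{Critical and supercritical scaling on the whole line}

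\begin{proof}[\textbf{Proof of Theorem~\ref{thm:phase} for $m\ge2$}]
The bounded case is contained in Theorem~\ref{thm:functions}, so let $\Omega=\R$ and put
$\mu_0=\lambda_1(\cL,\R)$. An admissible pair on $\R$ remains admissible on $(-L,L)$,
because restriction decreases the integral term. Hence
$\lambda_\sigma(\R)\le\lambda_\sigma((-L,L))$. Theorem~\ref{thm:functions} and
Proposition~\ref{prop:known}(iii) give
\[
\limsup_{\sigma\downarrow0}\sigma^{m-2}\lambda_\sigma(\R)
\le\lim_{L\to\infty}\lambda_1(\cL,(-L,L))=\mu_0 .
\]
If $m>2$, then $\mu_0=\lim_{L\to\infty}d_J\pi^2/(4L^2)=0$. The bound
$\lambda_\sigma(\R)\ge-\|a\|_\infty$ from Proposition~\ref{prop:key}(i) then finishes this
case.

Let $m=2$, and let $\varphi>0$ be the solution from Proposition~\ref{prop:known}(iii). The
function $p=\varphi'/\varphi$ solves the Riccati equation
\[
d_J(p'+p^2)+qp+a+\mu_0=0\qquad\text{on }\R .
\]
The coefficients are bounded, so there is $P>0$ such that $p'\le-p^2/2$ wherever
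$|p|\ge P$. If $p(x_1)\le-P$, then $p\le-P$ on $[x_1,\infty)$. If $p(x_1)\ge P$, then
$p\ge P$ on $(-\infty,x_1]$. In either case $1/p$ is bounded on a half-line and satisfies
$(1/p)'\ge\frac12$ there, which is impossible. Therefore $|\varphi'|\le P\varphi$ on $\R$,
and $\varphi(y)\le e^{P|y-x|}\varphi(x)$ for all $x,y$.

Since $q,a\in C_b^1(\R)$, the equation $d_J\varphi''=-q\varphi'-(a+\mu_0)\varphi$ and its
derivative show that $\varphi\in C^3(\R)$ and $|\varphi''|+|\varphi'''|\le C\varphi$. By
\eqref{eq:taylor}, for $\sigma\le1$,
\[
\cA_\sigma\varphi+\mu_0\varphi=\sigma^{-2}(J_\sigma*\varphi-\varphi)-d_J\varphi''
\le CR^3e^{PR}\sigma\,\varphi\qquad\text{on }\R .
\]
Thus $\lambda_\sigma(\R)\ge\mu_0-CR^3e^{PR}\sigma$, and $\lambda_\sigma(\R)\to\mu_0$.
\end{proof}

\end{document}
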